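# An elementary proof of a linear bound for the Manickam–Miklós–Singhi conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pokrovskiy proved that if $n\ge 10^{46}k$, then any $n$ real numbers with nonnegative sum have at least $\binom{n-1}{k-1}$ nonnegative $k$-sums. We prove this for $n\ge 450k$ in about a page. The proof is self-contained and uses only the pigeonhole principle and averaging.

## 1. Introduction

Let $x_1,\dots,x_n$ be real numbers with nonnegative sum. For $A\subseteq[n]$ write $x(A)=\sum_{i\in A}x_i$, and call $A$ **good** if $x(A)\ge0$. Manickam, Miklós and Singhi [8, 9] conjectured that there are at least $\binom{n-1}{k-1}$ good $k$-sets whenever $n\ge4k$. The weights $(n-1,-1,\dots,-1)$ attain this number. We give a short proof of the following.

**Theorem 1.** *Let $k\ge1$ and $n\ge450k$. If $x_1+\dots+x_n\ge0$, then at least $\binom{n-1}{k-1}$ of the $k$-subsets of $[n]$ are good.*

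This contains Pokrovskiy's linear bound [10, Theorem 1.2], which has the same conclusion for $n\ge10^{46}k$.

### Previous results

The case $k\mid n$ follows by averaging over partitions into $k$-sets [2, 9]. Alon, Huang and Sudakov [1] proved the conjecture for $n\ge\min\{33k^2,2k^3\}$. Frankl [5] gave a short proof for $n\ge 3k^3/2$, and Chowdhury, Sarkis and Shahriari [3] reached $n\ge8k^2$.

Pokrovskiy [10] obtained the first linear bound. He averages over copies of a sparse regular hypergraph, whose analysis needs many explicit edge configurations and the addition theorems of Kneser and Grynkiewicz.

Three recent preprints prove the full conjecture: Fan and Chen [4], Iarovikova, Kupavskii and Tian [7], and Wen and Lv [11]. The last also reaches $n\ge(4-\delta)k$ for large $k$ and some absolute $\delta>0$. All three compare the negative $k$-sets containing the largest weight with the good $k$-sets avoiding it. They bound the number of disjoint pairs using eigenvalues of the Johnson scheme, and combine this with moment inequalities for a random $k$-sum.

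### What is new

The contribution is the proof, since the range of Theorem 1 is covered by [4, 7, 11]. We use no auxiliary hypergraph, addition theorem, eigenvalue or moment estimate, and we never single out the largest weight. There are two steps.

1. **A crude bound.** In a good set of size between $2k$ and $3k$, at least $1/12$ of the $k$-subsets are good. We prove this by dealing two independent random subsets into $k$-sets. The better constant $1/6$ is obtained spectrally in [4, 7].
2. **From crude to exact.** Every partition of $[n]$ has a good part. We compare the expected number of *additional* good parts in two coupled random partitions. This quantity is zero in the extremal example, so we can lose a constant factor in it and still obtain the exact bound.

To my knowledge, the dealing argument and the second step are new to this problem. The pigeonhole argument modulo $k$ in the first step is adapted from [10, Section 4]. Identity (1) below is the classical averaging argument, applied to parts of unequal sizes.

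## 2. A crude bound

**Lemma 2.** *If $V$ is a good set with $2k\le |V|\le3k$, then at least $1/12$ of the $k$-subsets of $V$ are good.*

*Proof.* Put $m=|V|$, and let $\pi_j$ be the proportion of $j$-subsets of $V$ that are good. If $m=2k$ or $m=3k$, then a random partition of $V$ into $k$-sets always has a good part, so $\pi_k\ge1/3$. Assume now that $2k<m<3k$.

*Choosing two sizes.* Let $I$ be the set of integers in $[\frac{m-k}2,\frac{m+k}2]$. It meets every residue class modulo $k$ and is preserved by $a\mapsto m-a$. Let
$$G=\{a \bmod k:\ a\in I,\ \pi_a\ge 1/2\}\subseteq\mathbb Z_k .$$
Of a subset of $V$ and its complement in $V$, at least one is good, so $\pi_a+\pi_{m-a}\ge1$. Hence $G\cup(m-G)=\mathbb Z_k$, and $|G|\ge k/2$.

It follows that $G$ meets $-G$: either both contain $0$, or both lie among the $k-1$ nonzero residues and are too large to be disjoint. So there are $a,b\in I$, possibly equal, and an integer $\ell$ with
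$$\pi_a\ge\tfrac12,\qquad \pi_b\ge\tfrac12,\qquad a+b=\ell k.$$
Since $k<m-k\le a+b\le m+k<4k$, we have $\ell\in\{2,3\}$.

*Dealing.* Choose an $a$-set $A\subseteq V$ and a $b$-set $B\subseteq V$ uniformly and independently. List the elements of $A\cup B$ in uniformly random order, writing each element of $A\cap B$ twice in succession. Deal these $\ell k$ entries cyclically into $\ell$ hands $H_1,\dots,H_\ell$.

Consecutive entries go to different hands, so each hand consists of $k$ distinct elements. The procedure treats all elements of $V$ alike, so each hand is a uniformly random $k$-subset of $V$. Moreover,
$$x(H_1)+\dots+x(H_\ell)=x(A)+x(B).$$
With probability $\pi_a\pi_b\ge1/4$, both $A$ and $B$ are good, and then some hand is good. Thus $\ell\pi_k\ge1/4$, and $\pi_k\ge1/12$. ∎

## 3. Proof of Theorem 1

Let $p_j$ be the proportion of $j$-subsets of $[n]$ that are good, and put
$$g(j)=p_j-\frac jn .$$
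Since $\binom{n-1}{k-1}=\frac kn\binom nk$, we must show that $g(k)\ge0$.

Consider a uniformly random ordered partition of $[n]$ into parts of prescribed sizes $m_1,\dots,m_s$, and let $N$ be its number of good parts. We always have $N\ge1$, because the total weight is nonnegative. Since $\mathbb EN=\sum_i p_{m_i}$ and $\sum_i m_i=n$,
$$g(m_1)+\dots+g(m_s)=\mathbb E[N-1]\ \ge\ 0. \tag{1}$$

Choose an integer $m\in[2k,3k]$ for which $|g(m)|$ is largest, and put $M=|g(m)|$.

**The first partition.** Let $t=\lfloor (n-6k)/m\rfloor$. As $n\ge450k$ and $m\le 3k$, we have $t\ge148$. The number $n-tm$ lies in $[6k,9k]$, so it is a sum of three integers $a,b,c\in[2k,3k]$.

Put $s=t+3$. Let $(P_1,\dots,P_s)$ be a uniformly random partition of $[n]$ with $t$ parts of size $m$ and three parts of sizes $a,b,c$. Let $N$ be its number of good parts. The sum in (1) is nonnegative, so it equals its absolute value. Therefore
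$$\mathbb E[N-1]=\bigl|\,t\,g(m)+g(a)+g(b)+g(c)\,\bigr|\ \ge\ (t-3)M\ \ge\ 145M. \tag{2}$$

**The second partition.** Write $n=qk+r$ with integers $q$ and $2k\le r<3k$. Every $P_i$ has at least $2k$ elements, so $sk\le n/2\le n-r$, which gives $s\le q$.

Given the first partition, choose $k$-sets $K_i\subseteq P_i$ for $1\le i\le s$, uniformly and independently. Split the remaining elements of $[n]$ uniformly at random into $q-s$ further $k$-sets and one $r$-set. By symmetry, the result is a uniformly random partition of $[n]$ into $q$ parts of size $k$ and one of size $r$. Let $N'$ be its number of good parts. By (1),
$$\mathbb E[N'-1]=q\,g(k)+g(r)\ \le\ q\,g(k)+M. \tag{3}$$

**Comparing the two.** Condition on the first partition, and fix a good part $P_i$. Let $Y_j$ be the indicator that $K_j$ is good. Then
$$N'-1\ \ge\ Y_i\sum_{j\ne i}Y_j .$$
Indeed, if $Y_i=0$ this says that $N'\ge1$, and if $Y_i=1$ it says that $N'\ge\sum_jY_j$.

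Under the conditioning the $Y_j$ are independent, and Lemma 2 shows that $Y_j=1$ with probability at least $1/12$ whenever $P_j$ is good. There are $N-1$ good parts other than $P_i$. So the right-hand side has conditional expectation at least $\frac1{12}\cdot\frac{N-1}{12}$. Averaging over the first partition gives
$$\mathbb E[N'-1]\ \ge\ \frac1{144}\,\mathbb E[N-1]. \tag{4}$$

Combining (2), (3) and (4), we obtain
$$q\,g(k)+M\ \ge\ \frac{145}{144}\,M. \tag{5}$$
Since $M\ge0$, it follows that $g(k)\ge0$. ∎

## 4. Remarks

**Equality.** The proof also recovers, for $n\ge450k$, the description of the extremal families given in [4, 11]. If $g(k)=0$, then (5) gives $M=0$, and (3) then shows that $N'=1$ always. Any two disjoint $k$-sets occur together in the second partition with positive probability, so the good $k$-sets pairwise intersect. For $n>2k$, an intersecting family of $\binom{n-1}{k-1}$ $k$-subsets of $[n]$ consists of all $k$-sets through one point [6]. Hence the good $k$-sets form such a family.

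**Sparse hypergraphs.** Pokrovskiy derives his linear bound from the existence of $k(k-1)^2$-regular $k$-uniform hypergraphs on $n$ vertices in which every weighting with nonnegative sum has at least $k(k-1)^2$ good edges [10, Theorem 1.5]. Our proof bypasses that statement and does not reprove it.

As printed, that statement needs a restriction on $k$, because it fails for $k=2$ and odd $n$. A $2$-regular graph of odd order has a component that is an odd cycle $v_1\dots v_{2h+1}$. Give $v_i$ weight $n-1$ for odd $i$ and $-n-1$ for even $i$, and give all other vertices weight $-1$. The total is zero, and $v_{2h+1}v_1$ is the only good edge. The linear bound itself is unaffected, and Theorem 1 holds for every $k\ge1$.
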